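# Maximum likelihood and nonnegative rank boundaries for large random tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixture model with $r$ classes for an $n\times n$ table consists of the matrices of nonnegative rank at most $r$. Simulations of Kubjas, Robeva and Sturmfels suggested that, for uniformly random data, the maximum likelihood estimate lies on the boundary of this model with probability tending to one. We prove that this probability tends to zero, for every fixed $r$ and for $r$ up to a power of $n$. Nonnegativity does become restrictive at higher rank: the attainable log-likelihood per class drops at $r=n^{1/2+o(1)}$. For least squares, the optimum moves from the interior to the boundary at the same scale.

## 1. Introduction

Let $\mathcal M$ be the cone of products $AB$, where $A$ is a nonnegative $n\times r$ matrix and $B$ is a nonnegative $r\times n$ matrix. Its elements of total sum one are the joint distributions of two variables that are independent given a hidden variable with $r$ states. The cone $\mathcal M$ lies in the cone $\mathcal V_+$ of nonnegative matrices of rank at most $r$. A point of $\mathcal M$ is *interior* if all nearby real matrices of rank at most $r$ belong to $\mathcal M$. The other points form the *boundary* $\partial\mathcal M$.

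Given a table $U$, the maximum likelihood estimate (MLE) is found by maximizing
$$\ell(P)=\sum_{i,j}(u_{ij}\log p_{ij}-p_{ij})$$
over $\mathcal M$ and normalizing the result. An interior MLE solves the likelihood equations of a determinantal variety, which were studied by Hauenstein, Rodriguez and Sturmfels [8]. A boundary MLE generally does not, and finding it algebraically requires a description of $\partial\mathcal M$.

Kubjas, Robeva and Sturmfels [11] gave such a description for $r=3$. Their work was continued in [1, 4, 10]. Its statistical motivation was an experiment in which $U$ is drawn uniformly from the probability simplex. For $r=3$ and $n=4,\dots,8$, the MLE was on the boundary in 4.4%, 23%, 49%, 62% and 85% of the trials [11, Table 1]. The authors inferred that the boundary case prevails for large tables. We know of no earlier theorem on the limit of these frequencies.

We show that the observed trend reverses: **every row of that table tends to zero.** We also identify the scale of ranks at which the attainable likelihood per class drops. The following statements hold with probability tending to one. Here $c,C>0$ are absolute constants, $\varepsilon>0$ is arbitrary, and the *gain* is the increase of $\ell$ over the independence model when the entries of $U$ have mean one.

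| | Small rank | Large rank |
|---|---|---|
| Maximizer of $\ell$ on $\mathcal V_+$ | interior to $\mathcal M$ for $r\le n^{c}$ | outside $\mathcal M$ for $n^{1/2+\varepsilon}\le r\le n^{1-\varepsilon}$ |
| Maximal gain on $\mathcal M$ | $\ge(2-o(1))n(r-1)$ for $r\le n^{1/2-\varepsilon}$ | $\le1.95\,nr$ for $r\ge n^{1/2+\varepsilon}$ |
| Least squares optimum on $\mathcal M$ | interior for $r\le n^{1/2-\varepsilon}$ | boundary for $C\sqrt n\le r\le n-Cn/\log n$ |

For a table of fixed size and a growing sample, the likelihood is asymptotically quadratic, and this leads to singular values, as in Haberman [7]. In our setting the noise in each cell is as large as its mean. A class can be spent on fitting one row and one column almost exactly, and this gains an amount of order $n$, just as a leading singular pair does. The main task is to show that no combination of such localized fits can compete. We do this with a Gaussian comparison for orthonormal frames and an identity for linear models with exponential noise.

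Section 2 contains two geometric facts about $\mathcal M$ and settles the least squares problem in Theorem 2.3. Section 3 develops the tools for the likelihood. Our main result is Theorem 4.1 in Section 4. Section 5 treats large ranks in Theorem 5.1 and states what remains open. Theorems are proved where they appear, and lemmas in Appendix A. The published results that we use are listed as (B1)–(B5) in Appendix B.

## 2. Model geometry

Throughout, the entries of $U$ are independent exponential variables of mean one. Thus $U/u_{++}$ is uniform on the simplex. We write $\mathbf 1$ for the all-ones vector and put
$$J=\mathbf 1\mathbf 1^T,\qquad W=U-J,\qquad k=r-1\ge1.$$
The Euclidean and Frobenius norms are $|\cdot|$, the operator norm is $\|\cdot\|$, and $X_i$ is row $i$ of $X$. Scalar functions act on matrices entrywise.

"With high probability" (whp) means with probability tending to one as $n\to\infty$. We fix a small $\theta>0$, which is also small compared with $\varepsilon$ whenever an $\varepsilon$ is given. The notation $a\lesssim b$ means $a\le n^{C\theta}b$ for large $n$, with $C$ absolute. A term $\tilde O(b)$ has absolute value $\lesssim b$.

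Nonnegative factorizations correspond to simplices nested between two polytopes [11, Section 4]. A randomly rotated regular simplex gives the following criterion.

**Lemma 2.1.** *Let $n\ge5$. If all rows of $X,Y\in\mathbb R^{n\times k}$ have squared norm at most $1/(6\log n)$, then $J+XY^T$ has a strictly positive factorization of size $r$. If its rank is $r$, it is an interior point of $\mathcal M$.*

Positive scalings of rows and columns preserve $\mathcal M$ and its interior. In the other direction, $\mathcal M$ has small volume when $r$ is large.

**Lemma 2.2.** *Let $dP$ be Euclidean volume on the manifold of rank $r$ matrices. Let $\pi(P)$ be the product of the nonzero singular values. Then*
$$\int_{P\in\mathcal M,\ p_{++}\le4n^2}\pi(P)^{-(n-r)}\,dP\le C^{nr}\,r^{-r(n-r)}.$$

These two lemmas locate the transition for nonnegative matrix factorization in the Frobenius norm.

**Theorem 2.3.** *There is a constant $C$ such that the following hold whp.*

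*(a) If $r\le n^{1/2-\varepsilon}$, the point of $\mathcal M$ nearest to $U$ is the truncated singular value decomposition of $U$, and it is interior.*

*(b) If $C\sqrt n\le r\le n-Cn/\log n$, every local minimizer of $|U-P|$ on $\mathcal M$ lies on $\partial\mathcal M$.*

*Proof.* Let $P=\sum_{a\le r}\sigma_ax_ay_a^T$ be the truncated decomposition of $U$. By (B2) and interlacing, $\sigma_1=n+O(\sqrt n)$ and $\sigma_2\le3\sqrt n$.

(a) The vectors $x_1,y_1$ are within $O(n^{-1/2})$ of $\mathbf 1/\sqrt n$. The equations $\sigma_1x_1=Uy_1$ and $\sigma_1y_1=U^Tx_1$, with (B1), show that all their entries are $(1+o(1))/\sqrt n$.

Replacing $W$ by $U$ changes the matrix $H$ of (B3) by $VKV^T$. Here $V$ has columns $(\mathbf 1,0)/\sqrt n$ and $(0,\mathbf 1)/\sqrt n$, and $\|K^{-1}\|=n^{-1/2}$. The new resolvent is
$$G-GV(K^{-1}+V^TGV)^{-1}V^TG.$$
At $\eta=n^{-1+\theta}$ we have $V^TGV=m\,\mathrm{Id}+o(1)$, so its diagonal entries are bounded. Since $\sigma_r\ge\sqrt n$, the entries of $x_a,y_a$ are $\tilde O(n^{-1/2})$ for $2\le a\le r$. After scaling rows and columns, $P$ therefore has the form $J+XY^T$ with squared row norms $\lesssim r/\sqrt n$. Lemma 2.1 applies.

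(b) An interior local minimizer is a local minimizer among matrices of rank at most $r$. Almost surely $P$ is the only such point. It thus suffices to show that $P\notin\mathcal M$.

The residual $R=U-P$ is normal to the rank $r$ manifold at $P$. Its singular values $\rho_b$ are less than $\sigma_r$. The shape operator in direction $R$ has nonzero eigenvalues $\pm\rho_b/\sigma_a$. Hence the map $(P,R)\mapsto P+R$ has Jacobian
$$\prod_{a,b}(1-\rho_b^2/\sigma_a^2)\le1.$$
The density of $P$ at any point is therefore at most the integral of the density of $U$ over the affine normal space. By (B5), this is at most $2^{nr}$.

Whp, $p_{++}\le4n^2$ and $\pi(P)\le2n(3\sqrt n)^{r-1}$. By Lemma 2.2, the probability that these bounds hold and $P\in\mathcal M$ is at most
$$C_1^{nr}(\sqrt n/r)^{r(n-r)}.$$
This tends to zero in the stated range when $C$ is large. ∎

## 3. The likelihood of a random table

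Put $d=U\mathbf 1/\sqrt{u_{++}}$ and $d'=U^T\mathbf 1/\sqrt{u_{++}}$. The gain of $P$ is $\Lambda(P)=\ell(P)-\ell(dd'^T)$. We denote its maxima over our two cones by $\Lambda(\mathcal M)$ and $\Lambda(\mathcal V_+)$. For a matrix $Z$ with entries greater than $-1$, define
$$\psi(z)=z-\log(1+z),\qquad \Phi(Z)=\sum\min(z_{ij}^2,|z_{ij}|),$$
$$F(Z)=\sum\big(u_{ij}\log(1+z_{ij})-z_{ij}\big)=\langle W,Z\rangle-\sum u_{ij}\psi(z_{ij}).$$
Blocks of a matrix are extended by zeros when necessary.

**Lemma 3.1.** *Whp the following holds for all $m,k\le n$. If $Z$ has rank at most $k$, has entries in $(-1,3n]$, and is supported on $m$ rows and $m$ columns, then $F(Z)\le\tilde O(mk)-c\,\Phi(Z)$.*

Let $P$ maximize $\ell$ on $\mathcal M$ or on $\mathcal V_+$. Then $P$ is positive. It has the margins of $U$, because both cones are invariant under row and column scaling. Write
$$p_{ij}=d_id'_j(1+z_{ij}).\tag{3.1}$$
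The margin conditions give $d^TZ=0$ and $Zd'=0$. Also, $P-dd'^T=P-P\mathbf 1\mathbf 1^TP/p_{++}$, so $\operatorname{rank}Z=\operatorname{rank}P-1\le k$.

By (B1), $z_{ij}\le3n$ and $\sum|z_{ij}|\le3n^2$. Moreover,
$$\Lambda(P)-F(Z)=\mathbf 1^TZ\mathbf 1=(\mathbf 1-d)^TZ(\mathbf 1-d')=\tilde O\big(\sqrt{\Phi(Z)}\big).$$
Since $\Lambda(P)\ge0$, Lemma 3.1 gives
$$\Phi(Z)\lesssim nk,\qquad \Lambda(P)=F(Z)+\tilde O(\sqrt{nk}).\tag{3.2}$$

The leading singular vectors of $W$ supply lower bounds.

**Lemma 3.2.** *The following hold whp.*

*(a) If $k\le n^\theta$, then $\Lambda(\mathcal V_+)\ge2nk-\tilde O(\sqrt n)$.*

*(b) If $k\le n^{1/2-\varepsilon}$, then $\Lambda(\mathcal M)\ge(2-o(1))nk$.*

*(c) If $k\le n^{1-\varepsilon}$, then $\Lambda(\mathcal V_+)\ge(2-o(1))nk$.*

Our upper bounds rest on an inequality for linear models. It makes no assumption on the design vectors, so it covers localized fits.

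**Lemma 3.3.** *Let $t_1,\dots,t_N\in\mathbb R^k$. Let $u_1,\dots,u_N$ be independent exponential variables of mean one, and let $g$ be an independent standard Gaussian vector in $\mathbb R^k$. Put*
$$h(x)=\sum_j\big(u_j\log(1+\langle t_j,x\rangle)-\langle t_j,x\rangle\big),$$
*with value $-\infty$ outside its domain. Then:*

*(a) $\mathbb E\sup_xh(x)\le0.974\,k$.*

*(b) For $0\le\gamma\le1/10$ and every $k\times k$ matrix $B$,*
$$\mathbb E\sup_x\big[(1+\gamma)h(x)-|g-Bx|^2\big]\le9\gamma^2k.$$

The next lemma separates the rows of a table from its columns.

**Lemma 3.4.** *Let $k\le n^\theta$, and let $\Sigma$ be a nonnegative diagonal $k\times k$ matrix with $\|\Sigma\|\lesssim\sqrt n$. Fix a block $W^\circ$ of $W$. Let $\mathcal N$ be a set of $\exp(\tilde O(n))$ pairs $(X,Y)$ of matching sizes. Assume that $X$ and $Y$ each have $k$ orthonormal columns, and that $\sum|(X\Sigma Y^T)_{ij}|^3\le n^{0.9}$. For every function $a:\mathcal N\to\mathbb R$,*
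$$\mathbb E\max_{\mathcal N}\big[\langle W^\circ,X\Sigma Y^T\rangle+a\big]\le\mathbb E\max_{\mathcal N}\big[\langle g,X\Sigma\rangle+\langle g',Y\Sigma\rangle+a\big]+\tilde O(n^{0.995}),$$
*where $g,g'$ are independent standard Gaussian matrices.*

For $k=1$ and Gaussian noise, this is the classical Chevet–Gordon comparison [6]. For $k>1$, the usual proof is obstructed by the antisymmetric part of the overlap $X^TX'$ of two frames. Panchenko [14] showed that a perturbation enforcing the Ghirlanda–Guerra identities [5] makes such overlaps asymptotically symmetric; see also Mourrat [13]. We use this idea, with a direct algebraic argument that gives a polynomial rate.

## 4. Estimates in the interior

**Theorem 4.1.** *Let $\theta>0$ be sufficiently small and let $2\le r\le n^\theta$. Whp, every maximizer of $\ell$ on $\mathcal V_+$ has rank $r$ and is an interior point of $\mathcal M$. In particular, the two cones have the same maximizers, and no MLE lies on $\partial\mathcal M$. Furthermore,*
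$$\Lambda(\mathcal M)=2n(r-1)+\tilde O(\sqrt n).$$

The likelihood ratio statistic $2\Lambda(\mathcal M)$ is thus asymptotic to twice the number of parameters added to the independence model.

We need two more lemmas. Both hold whp, uniformly over the matrices and vectors in their statements.

**Lemma 4.2.** *Let $Z$ have rank at most $n^\theta$ and entries greater than $-1$. Suppose that its rows and columns have norm at most $b$, where $b\ge1$. Then*
$$\sum|z_{ij}|^3\lesssim b^3\sqrt n,\qquad\sum u_{ij}\psi(z_{ij})\ge\tfrac12|Z|^2-\tilde O(b^3\sqrt n).$$

**Lemma 4.3.** *Let $n^{-1/2}\le\delta\le1$, and let $x$ be a unit vector with $|W^Tx|^2\ge(4-\delta)n$. Then:*

*(a) $\sum_{i\in I}x_i^2\lesssim\delta+|I|/n$ for every set $I$.*

*(b) $\sum_iu_{ij}\min(x_i^2,\delta^{-1/6}/n)\ge1-\tilde O(\delta^{1/6})$ for every $j$.*

*The same holds with rows and columns exchanged.*

*Proof of Theorem 4.1.* Let $Z$ correspond to a maximizer on $\mathcal V_+$ as in (3.1). By (3.2) and Lemma 3.2(a),
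$$F(Z)\ge2nk-\tilde O(\sqrt n),\qquad\Phi(Z)\lesssim n.\tag{4.1}$$
Set $\lambda=4n+\sqrt n$, which exceeds $\|W\|^2$ by (B2). For a matrix $M$ of rank at most $k$, put
$$Q(M)=\langle W,M\rangle-\tfrac12|M|^2,\qquad\Delta(M)=\tfrac12k\lambda-Q(M).$$
If $X$ has $k$ orthonormal columns whose span contains the columns of $M$, then
$$2\Delta(M)=\operatorname{tr}X^T(\lambda-WW^T)X+|M-XX^TW|^2.\tag{4.2}$$
Thus $\Delta(M)\ge0$, and every unit vector $x$ in that span satisfies $|W^Tx|^2\ge4n-2\Delta(M)$. The first $k$ singular values of $M$ are $2\sqrt n+O(1+\sqrt{\Delta(M)})$. The transposed statements also hold.

**Step 1: an upper bound that includes localized fits.** Put $\gamma=n^{-1/400}$, so that $\gamma^2n=n^{0.995}$. Call a row or column of $Z$ *heavy* if it contributes more than $n^{0.01}$ to $\Phi(Z)$, and *light* otherwise. There are $\tilde O(n^{0.99})$ heavy rows and columns. Split
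$$Z=Z^\circ+Z^++Z^{++}$$
into the light–light block, the two mixed blocks, and the heavy–heavy block.

Light rows and columns have norm at most $2n^{0.01}$. We apply Lemma 4.2 to $Z^\circ$ and Lemma 3.1 to $Z^{++}$. With (4.1), they give $\sum|z^\circ_{ij}|^3\lesssim n^{0.53}$, hence $|Z^\circ|^2\lesssim n$, and
$$Q(Z^\circ)+F(Z^+)\ge2nk-\tilde O(\gamma^2n).\tag{4.3}$$
We claim that
$$Q(Z^\circ)+(1+\gamma)^2F\big(Z^+/(1+\gamma)\big)\le2nk+\tilde O(\gamma^2n).\tag{4.4}$$

Choose an orthonormal $k$-frame $X$ whose span contains all columns of $Z$ restricted to the light rows. Choose $Y$ in the same way for the light columns. After rotating the frames, $Z^\circ=X\Sigma Y^T$ with $\Sigma$ nonnegative and diagonal. The two blocks of $Z^+/(1+\gamma)$ have the form $XT^T$ and $T'Y^T$.

Call the heavy index sets together with $(\Sigma,T,T')$ a *datum*. Passing to fine nets as in Appendix B leaves $\exp(\tilde O(n^{0.99}))$ data and $\exp(\tilde O(n))$ pairs of frames. Fix a datum. Let $\mathcal N$ consist of the pairs that satisfy the cubic bound of Lemma 3.4 and whose mixed blocks have entries in $[-1+\gamma/2,4n]$ and $\Phi\lesssim n$. This set is deterministic.

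Let $S$ be the maximum over $\mathcal N$ of the left side of (4.4). It is a convex function of $U$ with Lipschitz constant $\lesssim\sqrt n$. By (B4), whp
$$S\le\mathbb ES+\tilde O(n^{0.995})$$
for all data simultaneously.

To estimate $\mathbb ES$, condition on the mixed blocks of $U$ and apply Lemma 3.4. By orthonormality,
$$\tfrac12|X\Sigma Y^T|^2=\tfrac14\sum_i|\Sigma X_i|^2+\tfrac14\sum_j|\Sigma Y_j|^2.$$
The resulting objective is therefore a sum over the rows of $X$ and of $Y$. The row $X_i$ contributes
$$|g_i|^2-|g_i-\tfrac12\Sigma X_i|^2+(1+\gamma)^2h_i(X_i),$$
where $h_i$ is a function as in Lemma 3.3, with the rows of $T$ as design vectors. We maximize each summand without constraints. By Lemma 3.3(b), each maximum has expectation at most $k+81\gamma^2k$. There are at most $2n$ summands, so (4.4) follows.

**Step 2: the localized part is small.** The derivative of $\alpha\log(1+z/\alpha)$ in $\alpha$ is at least $c\min(z^2,1)$ for $1\le\alpha\le2$. Hence
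$$(1+\gamma)F\big(Z^+/(1+\gamma)\big)\ge F(Z^+)+c\gamma\,\Xi,\qquad\Xi:=\sum u_{ij}\min\big((z^+_{ij})^2,1\big).$$
Subtracting (4.3) from (4.4) gives $F(Z^+)+c\,\Xi\lesssim\gamma n$. Inequality (4.3) also gives $\Delta(Z^\circ)\le F(Z^+)+\tilde O(\gamma^2n)$. Thus
$$\Delta(Z^\circ)+\Xi\lesssim\gamma n.$$

By (4.2), Lemma 4.3 applies to the spans of $X$ and $Y$ with some $\delta$ satisfying $\gamma\le\delta\lesssim\gamma$. A heavy column of $Z^+$ equals $t\sqrt n\,x$ for a unit vector $x$ in the span of $X$. We have
$$\min(t^2nx_i^2,1)\ge\min(t^2,\delta^{1/6})\min(nx_i^2,\delta^{-1/6}).$$
So this column contributes at least $\frac n2\min(t^2,\delta^{1/6})$ to $\Xi$. Since $\Xi=o(\delta^{1/6}n)$, the minimum equals $t^2$. Summing over heavy columns and rows gives $|Z^+|^2\lesssim\gamma n$.

The block $Z^\circ$ has $k$ singular values of size at least $\sqrt n$, and $\operatorname{rank}Z\le k$. Hence $Z^{++}$ is the product of one mixed block, the pseudoinverse of $Z^\circ$, and the other mixed block. It follows that $|Z^{++}|\lesssim\gamma\sqrt n$. Thus $|Z-Z^\circ|\lesssim\sqrt{\gamma n}$. As $Z-Z^\circ$ has rank at most $2k$, we obtain $\Delta(Z)\lesssim\sqrt\gamma\,n$.

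**Step 3: improving the error.** Now put $\delta=n^{-1/2}+2\Delta(Z)/n\lesssim\sqrt\gamma$. From here on, $Z=X\Sigma Y^T=\sum_a\sigma_ax_ay_a^T$ is the singular value decomposition of $Z$ itself. All $\sigma_a$ lie in $[\sqrt n,3\sqrt n]$.

By Lemma 4.3(a), each row or column $z$ of $Z$ has $|z|^2\lesssim\delta n$. Truncate its entries to
$$\bar z_l=\min\big(|z_l|,\ |z|\,\delta^{-1/12}n^{-1/2}\big)\lesssim\delta^{5/12}.$$
Let $u_l$ be the corresponding entries of $U$. Elementary inequalities and Lemma 4.3(b) give
$$\min\Big(2\psi(z_l),\frac{z_l^2}{1+z_l}\Big)\ge(1-\bar z_l)\bar z_l^2,\qquad\sum_lu_l(1-\bar z_l)\bar z_l^2\ge\big(1-\tilde O(\delta^{1/6})\big)|z|^2.\tag{4.5}$$

Let $I$ index the $\lceil\delta n\rceil$ longest rows of $X$, and define $I'$ likewise for $Y$. By Lemma 4.3(a),
$$\sum_{i\in I}|X_i|^2\lesssim\delta,\qquad|X_i|^2\lesssim1/n\quad(i\notin I),\tag{4.6}$$
and similarly for $Y$. Lemma 4.2 applies to the block $I^c\times I'^c$ with $b\lesssim1$. We use (4.5) on the rows in $I$ and the columns in $I'$. The terms counted twice lie in $I\times I'$ and total $\tilde O(\delta^2n)$. Therefore
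$$\sum u_{ij}\psi(z_{ij})\ge\tfrac12|Z|^2-\tilde O(\sqrt n+\delta^{7/6}n),$$
that is,
$$F(Z)\le2nk-\Delta(Z)+\tilde O(\sqrt n+\delta^{7/6}n).$$
Comparison with (4.1) gives $\delta\lesssim n^{-1/2}+\delta^{7/6}$. Since $\delta^{1/6}\lesssim n^{-1/4800}$, the last term can be absorbed when $\theta$ is small. Thus $\delta\lesssim n^{-1/2}$, and $\Lambda(\mathcal V_+)=2nk+\tilde O(\sqrt n)$ by (3.2).

From (4.2) and (4.6) we also get
$$\sigma_a=2\sqrt n+\tilde O(n^{1/4}),\qquad\max_i|X_i|\lesssim n^{-1/4},\qquad\sum_i|X_i|^4\lesssim1/n,\tag{4.7}$$
and the same bounds for $Y$. These narrowly miss the hypothesis of Lemma 2.1. The likelihood equations will close the gap.

**Step 4: the likelihood equations.** Every rank $k$ matrix near $Z$ gives a point of $\mathcal V_+$ through (3.1). So the gradient $N$, with entries $u_{ij}/(1+z_{ij})-d_id'_j$, satisfies $NY=0$ and $N^TX=0$. Define
$$R_{ij}=\Big(\frac{u_{ij}}{1+z_{ij}}-1\Big)z_{ij}=w_{ij}z_{ij}-\frac{u_{ij}z_{ij}^2}{1+z_{ij}}.$$
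Then $N=W+J-dd'^T-Z-R$. Since $d^Tx_a=0$ and $d'^Ty_a=0$, we obtain
$$Wy_a=\sigma_ax_a+Ry_a-(\mathbf 1^Ty_a)\mathbf 1,\qquad W^Tx_a=\sigma_ay_a+R^Tx_a-(\mathbf 1^Tx_a)\mathbf 1.\tag{4.8}$$
Here $\mathbf 1^Ty_a=(\mathbf 1-d')^Ty_a=\tilde O(1)$, and likewise for $x_a$. We claim that
$$\|Ry_a\|_1\lesssim\sqrt n,\qquad\|Ry_a\|_\infty\lesssim n^{1/4},\tag{4.9}$$
with the same bounds for $R^Tx_a$.

The term $w_{ij}z_{ij}$ contributes $\sum_b\sigma_b\,x_b\circ W(y_b\circ y_a)$ to $Ry_a$, where $\circ$ is the entrywise product. By Cauchy–Schwarz and (4.7), this vector has $\ell_1$ norm $\lesssim\sqrt n$. Its $i$th entry is $\tilde O(|Z_i|)=\tilde O(n^{1/4})$.

For the other term, the equations $Z^TN=0$ and $Z^Td=0$ give $\sum_iu_{ij}z_{ij}/(1+z_{ij})=0$. Hence
$$\sum_i\frac{u_{ij}z_{ij}^2}{1+z_{ij}}=\sum_iu_{ij}z_{ij}\le3\sqrt n\,|Y_j|\,|(U^TX)_j|.$$
Multiply by $|Y_j|$ and sum over $j$. Since $|U^TX|\lesssim\sqrt n$, Cauchy–Schwarz and (4.7) give the $\ell_1$ bound. The analogous sum along row $i$ is at most $3\sqrt n\,|X_i|\,|(UY)_i|$. The transposed form of (4.2) gives $|(UY)_i|\lesssim n^{1/4}$, so this sum is $\lesssim\sqrt n$. Multiplying by $\|y_a\|_\infty$ completes the proof of (4.9).

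Apply (B3) at $\zeta=\sigma_a/\sqrt n+\mathrm i\eta$ with $\eta=n^{-1/2}$. By (4.7), $m(\zeta)=-1+\tilde O(n^{-1/8})$, and the error in (B3) is $\tilde O(n^{-5/16})$. For $v=(x_a,y_a)$, equations (4.8) say that
$$v=n^{-1/2}G\,(Ry_a,R^Tx_a)-n^{-1/2}G\big((\mathbf 1^Ty_a)\mathbf 1,(\mathbf 1^Tx_a)\mathbf 1\big)-\mathrm i\eta\,Gv.$$
Consider coordinate $i$. The second term is $\tilde O(n^{-5/16})$ by (B3). So is the third, because $\eta|Ge_i|=(\eta\operatorname{Im}G_{ii})^{1/2}$. In the first term, use the $\ell_1$ bound of (4.9) for the off-diagonal entries of $G$, and the $\ell_\infty$ bound to replace $G_{ii}$ by $-1$. This gives
$$x_a(i)=-n^{-1/2}(Ry_a)_i+\tilde O(n^{-5/16}).$$
Multiply by $\sigma_ax_a(i)$ and sum over $a$:
$$\frac{|Z_i|^2}{3\sqrt n}\le-\frac1{\sqrt n}\sum_jR_{ij}z_{ij}+\tilde O(n^{-5/16}|Z_i|).$$
By (4.5), $\sum_jR_{ij}z_{ij}\ge-o(1)|Z_i|^2$. Hence $|Z_i|\lesssim n^{3/16}$, and the same holds for columns.

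All rows of $X\Sigma^{1/2}$ and $Y\Sigma^{1/2}$ now have squared norm $\lesssim n^{-1/8}$. The maximizer has rank $k+1=r$. By Lemma 2.1 and (3.1), it is an interior point of $\mathcal M$. ∎

## 5. The cost of nonnegativity

**Theorem 5.1.** *Fix $0<\varepsilon<1/4$. Whp,*
$$\Lambda(\mathcal M)\ge(2-o(1))\,n(r-1)\quad\text{if }r\le n^{1/2-\varepsilon},\qquad\Lambda(\mathcal M)\le1.95\,nr\quad\text{if }r\ge n^{1/2+\varepsilon}.$$
*For $n^{1/2+\varepsilon}\le r\le n^{1-\varepsilon}$, whp no maximizer of $\ell$ on $\mathcal V_+$ lies in $\mathcal M$.*

*Proof.* By Lemma 3.2, only the upper bound needs proof. Let $Z$ correspond to a maximizer on $\mathcal M$, and put $K=n^{\varepsilon/4}$. Write
$$J+Z=\sum_{l\le r}\lambda_la_lb_l^T,$$
where the nonnegative vectors $a_l,b_l$ have sum $n$, and $\lambda_l\ge0$ with $\sum\lambda_l\le2$. Split $a_l=a_l'+a_l''$, where $a_l'$ keeps the entries exceeding $K$. There are at most $n/K$ of these. Split $b_l$ in the same way. Then
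$$J+Z=\sum_l\lambda_l\big(a_l'b_l^T+a_l''b_l'^T\big)+\sum_l\lambda_la_l''b_l''^T.$$

We approximate the last sum by Maurey's empirical method. Sample $\lceil r/K\rceil$ indices with probabilities proportional to $\lambda_l$. The entries of $a_l''b_l''^T$ lie in $[0,K^2]$. By Hoeffding's inequality, some sample gives a matrix $B$ of rank at most $\lceil r/K\rceil$ with entrywise error $\lesssim K^3/\sqrt r$.

Round $B$ and the sparse vectors $a_l',b_l'$ to fine nets. Let $L$ be the linear space spanned by $B-J$ and by all matrices $a_l'y^T$ and $xb_l'^T$ with $x,y\in\mathbb R^n$. Then $\dim L\le2nr+1$, and $L$ belongs to a deterministic family of $\exp(\tilde O(nr/K))$ spaces. It contains a matrix $Z'$ of rank at most $4r$ such that
$$\max|z_{ij}-z'_{ij}|\lesssim1/K,\qquad|Z-Z'|\lesssim nK^3/\sqrt r\le\sqrt{nr}/K.$$

Let $\gamma=1/\log n$, $Z_1=Z/(1+\gamma)$ and $Z_2=Z'/(1+\gamma)$. By (3.2), both matrices have
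$$\text{entries in }[-1+\gamma/2,4n]\quad\text{and}\quad\Phi\lesssim nr.\tag{5.1}$$
Concavity gives $F(Z)\le(1+\gamma)F(Z_1)$. By (B4), applied to a net of pairs of matrices of rank at most $4r$,
$$\langle W,\log(1+Z_1)-\log(1+Z_2)\rangle\lesssim nr/K.$$
On the range in (5.1) we have $|\psi'(z)|\lesssim\min(|z|,1)$. By Cauchy–Schwarz, the sums $\sum\psi$ for $Z_1$ and $Z_2$ also differ by $\tilde O(nr/K)$. Thus $F(Z_1)\le F(Z_2)+o(nr)$.

For fixed $L$, the supremum of $F$ over the elements of $L$ satisfying (5.1) is convex in $U$, with Lipschitz constant $\lesssim\sqrt{nr}$. Its expectation is at most $0.974(2nr+1)$ by Lemma 3.3(a). By (B4), these suprema exceed their expectations by at most $\tilde O(nr/\sqrt K)=o(nr)$, simultaneously for all $L$. Now apply (3.2). ∎

Two questions remain open. First, the exponent in Theorem 4.1 is very small, and we expect the interior conclusion to hold for $r\le n^{1/2-\varepsilon}$. Second, Theorem 5.1 shows that nonnegativity lowers the likelihood above $\sqrt n$, but it does not show that the MLE then lies on $\partial\mathcal M$. We have not excluded an interior MLE that is a nonglobal local maximum on $\mathcal V_+$. For least squares, Theorem 2.3 answers both questions.

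## Appendix A: Proofs

**Proof of Lemma 2.1.** Take the vertices $v_1,\dots,v_r\in\mathbb R^k$ of a regular simplex with $\sum v_l=0$, $|v_l|^2=k$ and $\frac1r\sum v_lv_l^T=\mathrm{Id}$. For every orthogonal matrix $O$,
$$J+XY^T=\frac1r\sum_l(\mathbf 1+XOv_l)(\mathbf 1+YOv_l)^T.$$
For Haar distributed $O$, the standard bound on spherical caps gives
$$\mathbb P(|\langle X_i,Ov_l\rangle|\ge1)\le2\exp\big(-1/(2|X_i|^2)\big)\le2n^{-3}.$$
There are $2nr$ such events for $X$ and $Y$, so some $O$ makes all factors positive. At factors of full rank, multiplication is a submersion onto the rank $r$ manifold. This proves the second assertion. ∎

**Proof of Lemma 2.2.** Let $A,B$ have rank $r$, with singular values $s_a,t_b$. The nonzero singular values of the differential of $(A,B)\mapsto AB$ are the $s_a$ and $t_b$, each with multiplicity $n-r$, and the $r^2$ numbers $(s_a^2+t_b^2)^{1/2}$.

The fiber is $\{(Ag,g^{-1}B):g\in GL_r\}$. Its volume element at $(A,B)$ is $\prod(s_a^2+t_b^2)^{1/2}$ times the Haar measure $\mu=|\det g|^{-r}dg$. Since $\pi(AB)=\prod s_a\prod t_b$, the coarea formula gives, for any measurable set $\mathcal K$ of pairs,
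$$\operatorname{vol}\mathcal K=\int\pi(P)^{-(n-r)}\,\mu\{g:(Ag,g^{-1}B)\in\mathcal K\}\,dP.$$

Let $\mathcal K$ consist of the real pairs in which both factors have entrywise $\ell_1$ norm at most $4n\sqrt r$. Its volume is at most $(8e/\sqrt r)^{2nr}$.

For $P$ in the domain of the lemma, choose a nonnegative factorization in which column $l$ of $A$ and row $l$ of $B$ have equal sums. The squares of these sums add up to $p_{++}$, so both factors have $\ell_1$ norm at most $2n\sqrt r$. Then $(Ag,g^{-1}B)\in\mathcal K$ whenever all entries of $g-\mathrm{Id}$ are at most $1/(2r)$ in absolute value. These $g$ have Haar measure at least $(2/(3r))^{r^2}$. The bound follows. ∎

**Proof of Lemma 3.1.** By concavity,
$$\tfrac12F(Z)\le F(Z/2)=\langle W,\log(1+Z/2)\rangle-\sum\psi(z_{ij}/2).$$
The last sum is at least $c\,\Phi(Z)$, and $|\log(1+Z/2)|^2\le C\Phi(Z)$. The matrices in question have a fine net of size $\exp(\tilde O(mk))$. By (B4), the inner product is $\lesssim\sqrt{mk}\,(1+\sqrt{\Phi(Z)})$. The inequality of arithmetic and geometric means finishes the proof. ∎

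**Proof of Lemma 3.2.** Let $Z=\sum_{a\le k'}\sigma_ax_ay_a^T$ be a truncated singular value decomposition of $W$, with $k'\le k$. Suppose that $\mu=\max|z_{ij}|\le1/2$, and define $P\in\mathcal V_+$ by (3.1).

By (B2), $\mathbf 1^Tx_a$ and $\mathbf 1^Ty_a$ are $\tilde O(1)$. So are
$$d^Tx_a=(n\mathbf 1^Tx_a+\sigma_a\mathbf 1^Ty_a)/\sqrt{u_{++}}$$
and $d'^Ty_a$. Hence $\Lambda(P)=F(Z)+\tilde O(k\sqrt n)$. We have $|\log(1+Z)-Z|\le\mu|Z|$, and we bound its inner product with $W$ by (B4) on a net. Taylor expansion of $\sum\psi(z_{ij})$ then gives
$$\Lambda(P)=\tfrac12\sum_{a\le k'}\sigma_a^2+\tilde O(\mu nk+k\sqrt n).$$
For $k\le n^{1/2-\varepsilon}$, take $k'=k$. Then $\mu\lesssim k/\sqrt n$ by (B2), and $P\in\mathcal M$ by Lemma 2.1. This proves (a) and (b).

For (c), we may assume $\varepsilon<1/4$ and $k>n^{1/2-\varepsilon}$. By rigidity, there is $k'\in[k-\sqrt k,k]$ such that the $k'$th gap from the top of the spectrum of $H$ is at least $n^{-2}$. Put $w=(k/n)^{2/3}$. Take the rectangle with vertical sides through the middle of this gap and through $2+w$, and horizontal sides at heights $\pm w$. Its perimeter is $O(w)$, and
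$$z_{ij}=-\frac{\sqrt n}{\pi\mathrm i}\oint\zeta\,G_{i,n+j}(\zeta)\,d\zeta.$$
Where $|\eta|\ge n^{-1+\theta}$, (B3) bounds the integrand by $\tilde O((n|\eta|)^{-1/2})$. This part of the integral is $\tilde O(\sqrt{w/n})$. On the remaining part, delocalization bounds the integrand by
$$\tilde O\Big(1+\frac1n\sum_{a\le n/2}|\sigma_a/\sqrt n-\zeta|^{-1}\Big).$$
By rigidity and the choice of the gap, its integral there is $\tilde O(1/n)$. Thus $\mu\lesssim(k/n)^{1/3}\le n^{-\varepsilon/3}$, and (c) follows. ∎

**Proof of Lemma 3.3.** Write $p_j=1+\langle t_j,x\rangle$ and $\Psi=\sum\psi(p_j-1)$. Then $h=\sum(u_j-1)\log p_j-\Psi$.

We use Stein's identity $\mathbb E(u-1)f(u)=\mathbb E\,uf'(u)$ for the exponential law. Each objective below has the form $\sum(\alpha+\beta u_j)\log p_j-q(x)$, with $\alpha,\beta\ge0$ and $q$ a convex polynomial of degree at most two that does not involve $u$. Let $H$ be minus its Hessian at the maximizer $x$. Then $\partial x/\partial u_j=\beta H^{-1}t_j/p_j$, so
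$$\mathbb E\sum_j(u_j-1)\log p_j=\mathbb E\operatorname{tr}(H^{-1}K),\qquad K=\beta\sum_j\frac{u_jt_jt_j^T}{p_j^2}\preceq H.\tag{A.1}$$
The integrations by parts are justified because $0\le u_j\,\partial\log p_j/\partial u_j\le1$, and because $|x|$ and $u_j/p_j$ are bounded by polynomials in $(u,g)$. The latter bounds follow by comparing the objective with its value at $0$ and by pairing the critical equation with $x$.

We first show that, for $0\le\gamma\le1/10$,
$$\mathbb E\sup_x[\gamma h-\Psi]\le9\gamma^2k.\tag{A.2}$$
For this and for (a), we may assume $\sum t_jt_j^T=\mathrm{Id}$. Here $\alpha=1$ and $\beta=\gamma$. At the maximizer let $I=\{j:|p_j-1|>1/2\}$, so that $|I|\le11\Psi$. On the subspace orthogonal to the $t_j$ with $j\in I$, we have $H\succeq\frac49\mathrm{Id}$ and $K\preceq4\gamma\sum u_jt_jt_j^T$ as quadratic forms. The eigenvalues of $H^{-1}K$ lie in $[0,1]$, so interlacing gives
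$$\operatorname{tr}(H^{-1}K)\le|I|+9\gamma\sum u_j|t_j|^2.$$
By (A.1), the left side of (A.2) is at most $\gamma(11\,\mathbb E\Psi+9\gamma k)-(1+\gamma)\mathbb E\Psi\le9\gamma^2k$.

(a) At the maximizer of $h$ we have $H=K$, so $\mathbb Eh+\mathbb E\Psi=k$. Then (A.2) gives $(1+\gamma)\mathbb Eh\le(1+9\gamma^2)k$. Take $\gamma=1/20$.

(b) By Fatou's lemma we may assume that $B$ is invertible. A change of coordinates then makes $B=\mathrm{Id}$. For $\tau\ge1$, let
$$\varphi(\tau)=\mathbb E\max_x\big[(1+\gamma)h(x)-|g-\tau x|^2\big].$$
At the maximizer, $H=K+2\tau^2\mathrm{Id}$ and $\partial x/\partial g=2\tau H^{-1}$. Gaussian integration by parts and (A.1) give
$$\mathbb E[h+\Psi]=k-2\tau^2\,\mathbb E\operatorname{tr}H^{-1}=\mathbb E\langle g,g-\tau x\rangle.$$
Also $\tau\varphi'(\tau)=2\,\mathbb E\langle\tau x,g-\tau x\rangle$. Combining these identities with (A.2),
$$\varphi-\tfrac12\tau\varphi'=\mathbb E[\gamma h-\Psi]\le9\gamma^2k.$$
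Thus $(\varphi(\tau)-9\gamma^2k)/\tau^2$ is nondecreasing. It tends to zero because $\varphi$ is bounded. Hence $\varphi(1)\le9\gamma^2k$. ∎

**Proof of Lemma 3.4.** Put $\beta=n^{1/200}$. Replacing each maximum by $\beta^{-1}\log\sum\exp(\beta\,\cdot)$ costs $\tilde O(n^{0.995})$.

*Gaussian replacement.* This is a continuous form of Lindeberg's method; compare [3]. Let $f$ be the smoothed maximum on the left, as a function of the noise matrix, and let $\Gamma$ be a standard Gaussian matrix. Integration by parts, using Stein's identity twice, gives
$$\frac d{dt}\mathbb Ef(\sqrt t\,W^\circ+\sqrt{1-t}\,\Gamma)=\frac12\sum\mathbb E(u_{ij}-1)\partial_{ij}^2f=\frac{\sqrt t}2\sum\mathbb E\,u_{ij}\partial_{ij}^3f.$$
The derivative $\partial_{ij}^3f$ is $\beta^2$ times the third central moment of $(X\Sigma Y^T)_{ij}$ under the Gibbs measure. So $\sum|\partial_{ij}^3f|\le8\beta^2n^{0.9}$, and we may replace $W^\circ$ by $\Gamma$.

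*Perturbation.* For $\omega=(X,Y)$, $\omega'=(X',Y')$ and column indices $p<q$, put
$$A_{pq}(\omega,\omega')=\tfrac12\big(\langle x_p,x_q'\rangle-\langle x_q,x_p'\rangle\big).$$
Each kernel $K\in\{A_{pq},A_{pq}^2\}$ vanishes on the diagonal. It also has the form $\langle v_K(\omega),w_K(\omega')\rangle$ with unit vectors. For $A_{pq}$ take $v=(x_p,-x_q)/\sqrt2$ and $w=(x_q,x_p)/\sqrt2$, and for $A_{pq}^2$ take their tensor squares.

Let $s=n^{0.45}$ and $\rho=n^{0.3}$. Take independent standard Gaussian vectors $\Gamma_K$ and parameters $\xi_K\in[0,\rho]$. Define
$$\mathcal H_t=\beta\Big(\sqrt t\,\langle\Gamma,X\Sigma Y^T\rangle+\sqrt{1-t}\,\big(\langle g,X\Sigma\rangle+\langle g',Y\Sigma\rangle\big)+a\Big)+\sum_K\langle\Gamma_K,sw_K+\xi_Kv_K\rangle,$$
and $\varphi=\log\sum_{\mathcal N}e^{\mathcal H_t}$. By Jensen's inequality, the last sum changes $\mathbb E\varphi$ by only $\tilde O(s^2)$.

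Let $\mathbf E$ denote expectation over the Gaussian variables and over independent samples $\omega^1,\omega^2,\omega^3$ from the Gibbs measure. Write $K^{12}=K(\omega^1,\omega^2)$, and so on. With $M=(X^1)^TX^2$ and $N=(Y^1)^TY^2$, Gaussian integration by parts gives
$$\frac d{dt}\mathbb E\varphi=-\frac{\beta^2}2\,\mathbf E\big\langle\Sigma^{1/2}(\mathrm{Id}-M)\Sigma^{1/2},\ \Sigma^{1/2}(\mathrm{Id}-N)\Sigma^{1/2}\big\rangle.$$
Since $M$ and $N$ are contractions, both matrices in the inner product have positive semidefinite symmetric parts. Only the antisymmetric parts can make it negative. Hence
$$\frac d{dt}\mathbb E\varphi\lesssim\beta^2n\sum_{p<q}\mathbf E|A_{pq}^{12}|.\tag{A.3}$$

*Ghirlanda–Guerra identities.* Fix $t$ and $K$, and let $f_K=\langle\Gamma_K,v_K\rangle$. As a function of $\xi_K$, $\varphi$ is convex. Its first two derivatives are the Gibbs mean and variance of $f_K$. Integration by parts gives $|\mathbb E\varphi'|\le4s$ for $|\xi_K|\le s$. So the expected Gibbs variance has average at most $8s/\rho$ over $[0,\rho]$.

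By the Gaussian Poincaré inequality, $\varphi$ has standard deviation $\lesssim n^{0.505}$. Convexity gives, for $y=n^{0.18}$,
$$\mathbb E|\varphi'-\mathbb E\varphi'|(\xi_K)\le\mathbb E\varphi'(\xi_K+y)-\mathbb E\varphi'(\xi_K-y)+\tilde O(n^{0.505}/y).$$
The average of the right side is $\lesssim ys/\rho+n^{0.505}/y\lesssim n^{0.33}$. Therefore
$$\kappa:=\frac\rho s+\frac1s\sum_K\mathbf E|f_K-\mathbf Ef_K|$$
has average $\lesssim n^{-0.1}$ over the parameters $\xi$.

Since $K^{11}=0$, integration by parts yields
$$\mathbf Ef_K=-s\,\mathbf EK^{12}+O(\rho),\qquad\mathbf E[K^{12}f_K(\omega^1)]=s\,\mathbf E[K^{12}(K^{12}-2K^{13})]+O(\rho).$$
It follows that
$$2\,\mathbf E[K^{12}K^{13}]=\mathbf E(K^{12})^2+(\mathbf EK^{12})^2+O(\kappa).\tag{A.4}$$

*Symmetry of the overlap.* Fix $A=A_{pq}$ and put $b_1=A^{12}$, $b_2=A^{23}$, $b_3=A^{31}$. Antisymmetry gives $\mathbf Eb_1=0$. By (A.4) for $K=A$,
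$$\mathbf E(b_1+b_2+b_3)^2=3\,\mathbf Eb_1^2-6\,\mathbf E[A^{12}A^{13}]=O(\kappa).$$
Heron's polynomial
$$2(b_1^2b_2^2+b_2^2b_3^2+b_3^2b_1^2)-b_1^4-b_2^4-b_3^4$$
is divisible by $b_1+b_2+b_3$. As $|b_l|\le1$, its expectation is $O(\sqrt\kappa)$. By (A.4) for $K=A^2$, the same expectation equals $3(\mathbf Eb_1^2)^2+O(\kappa)$. Hence $\mathbf E|A^{12}|=O(\kappa^{1/8})$.

Average (A.3) over $\xi$, integrate over $t$, and divide by $\beta$. The resulting error is $\tilde O(\beta n^{1-1/80})$, which is within the stated bound. ∎

**Proof of Lemma 4.2.** Let $\sigma xy^T$ be a term of the singular value decomposition of $Z$. Then $\sigma\|x\|_\infty\le b$, $\sigma\|y\|_\infty\le b$ and $\sigma\le b\sqrt n$. The absolute cubes of its entries sum to at most $\sigma b^2$, and the fourth powers to at most $b^4$. The triangle inequality gives the first claim, and also $|Z\circ Z|\lesssim b^2$.

The matrix $Z\circ Z$ has rank at most $n^{2\theta}$, so $|\langle W,Z\circ Z\rangle|\lesssim b^2\sqrt n$. Now use $\psi(z)\ge z^2/2-|z|^3/3$ and (B1). ∎

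**Proof of Lemma 4.3.** It suffices to treat dyadic values $\delta\ge2n^{-1/2}$.

(a) First let $|I|\le\delta n^{1-\theta}$. Let $W_I$ consist of the rows in $I$, and $W_c$ of the others. Put $\lambda'=(4+\delta)n$ and $\mathcal G=(\lambda'-W_c^TW_c)^{-1}$. Since $W_c^TW_c\preceq W^TW$, (B2) gives
$$0\prec\mathcal G\preceq2/(\delta n),\qquad\operatorname{tr}\mathcal G\le1/2+o(1).$$
Condition on any $W_c$ with these properties. For a unit vector $v$, the function $|\mathcal G^{1/2}W_I^Tv|$ of $W_I$ is convex, has mean at most $0.71$, and has Lipschitz constant at most $(2/\delta n)^{1/2}$. Apply (B4), with a union bound over $I$ and a $0.01$-net of vectors $v$. Whp, $\|W_I\mathcal GW_I^T\|\le3/4$ for all such $I$.

The Schur complement of $\lambda'-WW^T$ on the coordinates $I$ is
$$\lambda'(\mathrm{Id}-W_I\mathcal GW_I^T)\succeq n\,\mathrm{Id}.$$
Therefore $n\sum_{i\in I}x_i^2\le x^T(\lambda'-WW^T)x\le2\delta n$. For general $I$, replace $\delta$ by $\max(\delta,|I|/n)$ and split $I$ into $\tilde O(1)$ pieces.

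(b) Let $W^{(j)}$ be $W$ without column $j$. The unit vector $y=W^Tx/|W^Tx|$ satisfies $|Wy|\ge|W^Tx|$. So $y_j^2\lesssim\delta$ by (a), and
$$|(W^{(j)})^Tx|^2\ge4n-\tilde O(\delta n).$$
Let $L_j$ be spanned by the left singular vectors of $W^{(j)}$ with squared singular value at least $(4-\sqrt\delta)n$. Then $x$ is within $\tilde O(\delta^{1/4})$ of the unit ball of $L_j$. This space is independent of column $j$, and it has dimension $O(\sqrt\delta\,n)$ by (B2).

Put $A=\delta^{-1/6}$. For $|v|\le1$, the vector $\min(v^2,A/n)$ has norm at most $\sqrt{A/n}$. Apply (B4) conditionally to a net of the unit ball of $L_j$, and use (B1) to pass to $x$. This gives
$$\Big|\sum_iw_{ij}\min(x_i^2,A/n)\Big|\lesssim\delta^{1/4}\sqrt A=\delta^{1/6}.$$
At most $n/A$ coordinates have $x_i^2>A/n$. By (a), $\sum_i\min(x_i^2,A/n)\ge1-\tilde O(\delta^{1/6})$. Adding the two estimates proves (b). ∎

## Appendix B: Basic facts on random matrices

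**(B1) Entries and margins.** Standard tail bounds show that whp $\max u_{ij}\le3\log n$, and all $d_i,d_j'$ equal $1+\tilde O(n^{-1/2})$.

**(B2) Rigidity and delocalization** [2, Section 2.1]. Let $\gamma_a$ be the upper $a/n$ quantile of the Marchenko–Pastur law on $[0,4]$. Whp, for all $a\le n/2$,
$$\sigma_a(W)^2/n=\gamma_a+\tilde O(a^{-1/3}n^{-2/3}).$$
The corresponding singular vectors have inner product $\tilde O(n^{-1/2})$ with every coordinate vector and with $\mathbf 1/\sqrt n$. Together with the Marchenko–Pastur theorem, this implies:

- $\|W\|^2<4n+\sqrt n$, and $\sigma_a(W)^2\ge4n-\tilde O(a^{2/3}n^{1/3})$.
- For $\omega\ge n^{-1/2}$, only $O(\omega n)$ squared singular values exceed $(4-\omega)n$.
- $\operatorname{tr}(4n+2\sqrt n-W^TW)^{-1}\le1/2+o(1)$.

**(B3) Local law** [9, with identity covariance]. Let
$$H=\frac1{\sqrt n}\begin{pmatrix}0&W\\W^T&0\end{pmatrix},\qquad G(\zeta)=(H-\zeta)^{-1},\qquad\eta=\operatorname{Im}\zeta,$$
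and let $m$ be the Stieltjes transform of the semicircle law on $[-2,2]$. Let $v,w$ range over the coordinate vectors and the two vectors $(\mathbf 1,0)/\sqrt n$ and $(0,\mathbf 1)/\sqrt n$. Whp, simultaneously for $1\le\operatorname{Re}\zeta\le4$ and $n^{-1+\theta}\le\eta\le1$,
$$|\langle v,Gw\rangle-m\langle v,w\rangle|\le n^{\theta/10}\Big(\sqrt{\frac{\operatorname{Im}m}{n\eta}}+\frac1{n\eta}\Big).$$
The block resolvent in [9], at spectral parameter $\zeta^2$, differs from $G$ by a diagonal scaling. In this domain, $|m|$ is bounded above and below, and $|m+1|\le C|\zeta-2|^{1/2}$.

**(B4) Convex concentration** [15]. If $S$ is a convex $L$-Lipschitz function of entries of $U$, then for $t\ge1$,
$$\mathbb P\big(S>\mathbb ES+tL\log n,\ \max u_{ij}\le3\log n\big)\le Ce^{-ct^2}.$$
This is Talagrand's inequality for the entries truncated at $3\log n$. The truncation changes $\mathbb ES$ by at most $L$. Consequently, in a family of $e^N$ such functions with $N\ge1$, whp each satisfies $S\le\mathbb ES+\tilde O(L\sqrt N)$, with its own $L$. This holds simultaneously for polynomially many families.

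We apply this on *fine nets*, whose mesh is a sufficiently large negative power of $n$. The $m\times m$ matrices of rank at most $k$ with polynomially bounded entries have fine nets of size $\exp(O(mk\log n))$. The functions to which we apply nets have polynomially bounded Lipschitz constants on the stated domains, so rounding errors are negligible.

**(B5) Marginal densities** [12]. If a random vector has independent coordinates with densities bounded by one, then its orthogonal projection to any $D$-dimensional subspace has density at most $2^{D/2}$.
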